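\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{classical}{Classical result}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\newcommand{\Om}{\Omega}
\newcommand{\F}{\mathbb F}
\newcommand{\gen}[1]{\langle #1\rangle}
\setlist[enumerate,1]{label=\arabic*),leftmargin=*,itemsep=2pt}
\title{Finite groups with the spectra of \(S_9\) and \(S_{10}\)}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine all nonsolvable finite groups whose element orders lie in the spectrum of \(S_{10}\) and include \(7,9,20\). We also show that a solvable group with this property and with an element of order \(8\) has no elements of order \(12\) or \(14\). It follows that the finite groups isospectral to \(S_{10}\) are exactly \(S_{10}\) and \((A_9\times C_3^n)\rtimes C_2\), \(n\ge1\). The classification contains a group \(3^6\rtimes 2.L_3(4).2\) isospectral to \(S_9\). Thus \(S_9\) is unrecognizable by spectrum, contrary to what is asserted in the literature. We describe all finite groups isospectral to it.
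\end{abstract}

\tableofcontents

\section{Introduction}

Let \(\omega(G)\) be the set of element orders, or \emph{spectrum}, of a group \(G\), and put
\[
 \Om=\omega(S_{10})=\{1,2,3,4,5,6,7,8,9,10,12,14,15,20,21,30\}.
\]
Lytkina and Mazurov \cite{LM1} classified the nonsolvable \(\Om\)-critical groups, that is, the nonsolvable groups with spectrum \(\Om\) that have no proper section with this spectrum. These are \(S_{10}\) and \((A_9\times C_3)\rtimes C_2\). In \cite{LM2} they proved that no solvable group has spectrum \(\Om\). We drop criticality and weaken the equality of spectra to an inclusion together with three prescribed orders.

For \(n\ge0\), let \(H_n=C_3^n\rtimes S_9\cong(A_9\times C_3^n)\rtimes C_2\), where the even permutations centralize \(C_3^n\) and the odd ones invert it. Let \(E\) be the extension of \(2.L_3(4)\) by a graph automorphism (type \(2_3\) in \cite{Atlas}) in which the outer involutions of \(L_3(4).2_3\) lift to elements of order \(4\).

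\begin{theorem}\label{thm:main}
A nonsolvable finite group \(G\) satisfies \(\{7,9,20\}\subseteq\omega(G)\subseteq\Om\) if and only if one of the following holds.
\begin{enumerate}
\item \(G\cong S_{10}\), or \(G\cong H_n\) with \(n\ge1\).
\item \(G\cong V\rtimes2.J_2\), where \(V\ne0\) is a module over \(\F_3\) whose composition factors are faithful of dimension \(12\), and \(V(g-1)^2=0\) for the elements \(g\) of order \(3\) lying over the class \(3A\).
\item \(G\cong S_9\), or \(G\cong V\rtimes E\), where \(V\ne0\) is a module over \(\F_3\) whose composition factors are faithful of dimension \(6\).
\end{enumerate}
All three families are infinite. Their spectra are \(\Om\), \(\Om\setminus\{21\}\), and \(\Om\setminus\{21,30\}=\omega(S_9)\), respectively.
\end{theorem}

\begin{theorem}\label{thm:solvable}
If \(G\) is a solvable finite group and \(\{7,8,9,20\}\subseteq\omega(G)\subseteq\Om\), then \(12,14\notin\omega(G)\).
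\end{theorem}

\begin{corollary}\label{cor:S10}
The following conditions on a locally finite group \(G\) are equivalent:
\begin{enumerate}
\item \(\omega(G)=\Om\);
\item \(\{8,9,20,21\}\subseteq\omega(G)\subseteq\Om\), and \(\omega(G)\) contains \(12\) or \(14\);
\item \(G\cong S_{10}\), or \(G\cong T\rtimes S_9\), where \(T\ne1\) is an elementary abelian \(3\)-group inverted by the odd permutations.
\end{enumerate}
In particular, the finite groups isospectral to \(S_{10}\) are \(S_{10},H_1,H_2,\dots\)
\end{corollary}

\begin{corollary}\label{cor:S9}
The finite groups isospectral to \(S_9\) are the groups in part 3) of Theorem~\ref{thm:main}. In particular, there are infinitely many of them.
\end{corollary}

The main theorems of \cite{LM1} and \cite{LM2} both follow from Corollary~\ref{cor:S10}. No required order can be omitted from Theorem~\ref{thm:main} or from condition 2) of Corollary~\ref{cor:S10}, and the spectrum \(\Om\setminus\{12,14\}\) allowed by Theorem~\ref{thm:solvable} does occur; see Section~\ref{sec:sharp}.

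Corollary~\ref{cor:S9} corrects the accepted answer to the recognition problem for symmetric groups. The assertion that \(S_9\) is determined by its spectrum goes back to \cite{Maz} and is part of the results stated in \cite{Gor} and \cite{Survey}; see also the introduction to \cite{LM2}. The counterexample is verified directly in Proposition~\ref{prop:E}, which does not depend on the classification. We have not tried to locate the gap in the earlier argument.

The proof is organized by the primes \(5\) and \(7\). Since \(35\notin\Om\), one of them divides \(|G|\) only to the first power, and we study the action of an element of this order on the largest normal subgroup of coprime order. There are three cases. In the first two (Sections~\ref{sec:A} and~\ref{sec:B}) the group turns out to be solvable. In the third (Section~\ref{sec:C}) the solvable radical is a \(\{2,3\}\)-group, its commutator with the perfect residual has prime-power order, and the three families appear.

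We do not use the results of \cite{LM1,LM2}, but we borrow several of their ideas. From \cite{LM1} come the commutator kernel \(K\), the four-group argument in Lemma~\ref{lem:modules}, Lemma~\ref{lem:exp} (strengthened in \cite{LM2}), the subgroups \(C_p^2\times C_7^2\) in Lemma~\ref{lem:P}, the norm of rank two in Lemma~\ref{lem:ppower}, and the outline of the case \(L_3(4)\). That paper meets \(E\) and \(2.J_2\) and discards them using the orders \(30\) and \(21\). The division according to the roles of \(5\) and \(7\) is used for solvable groups in \cite{LM2}. Apart from standard data on simple groups \cite{Atlas,ModAtlas,Zav}, no computations are needed.

\section{Notation and preliminary facts}

Except in Corollary~\ref{cor:S10}, groups are finite. They act on the right. We write \(|G|_p\) for the \(p\)-part of \(|G|\). Weights of an abelian group on a module are taken over an algebraic closure of the field.

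A group is \emph{admissible} if its spectrum lies in \(\Om\). Sections of admissible groups are admissible. The following orders are forbidden:
\[
 16,\ 18,\ 24,\ 25,\ 27,\ 28,\ 35,\ 40,\ 42,\ 45,\ 49,\ 60,\ 63.
\]
An \(\F_pX\)-module \(V\) is \emph{admissible} if \(V\rtimes X\) is. For \(g\in X\) of order \(m\), put \(\nu(g)=1+g+\dots+g^{m-1}\). If \(\nu(g)=0\) on \(V\), all elements of \(Vg\) have order \(m\); otherwise \(Vg\) contains an element of order \(pm\). The operator \(\nu(g)\) is a multiple of \(\nu(h)\) for each power \(h\) of \(g\), and \(\nu(gh)=\nu(g)\nu(h)\) for commuting elements of coprime orders. If \(p\nmid m\), then \(\nu(g)=0\) exactly when \(g\) is fixed-point-free. If \(g\) cyclically permutes \(m\) independent nonzero subspaces, then \(\nu(g)\ne0\).

The next lemma will be applied without comment.

\begin{lemma}
Let \(V=N/M\) be an elementary abelian section of an admissible group \(G\), where \(M,N\trianglelefteq G\). If \(X\trianglelefteq G\) and \(N\le X\le C_G(V)\), then \(V\) is an admissible \(G/X\)-module.
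\end{lemma}
\begin{proof}
We may assume that \(M=1\) and \(X=N\). Let \(V\) have characteristic \(p\), and let \(gN\) have order \(m\) and nonzero norm. If \(g^m\ne1\), then \(|g|=pm\). If \(g^m=1\), then \(|vg|=pm\) for some \(v\in V\).
\end{proof}

\subsection{Classical results}

We freely use the theorems of Hall and Schur--Zassenhaus, the Frattini argument, and the following facts on coprime action \cite{Gorenstein}.

\begin{classical}[Coprime action]
Let \(X\) act on a group \(Y\). Fixed points of \(X\) lift through invariant normal subgroups of order coprime to \(|X|\). Suppose that \(Y\) is solvable and \((|X|,|Y|)=1\). Then \(Y\) has \(X\)-invariant Hall subgroups and \([Y,X,X]=[Y,X]\). If \(X\) centralizes \(Y/\Phi(Y)\), or \(F(Y)\), or the factors of an invariant normal series, then it centralizes \(Y\). If \(X\) is elementary abelian and noncyclic, then \(Y\) is generated by the centralizers of the maximal subgroups of \(X\). Finally, a fixed-point-free automorphism of order \(2\) inverts the group, which is then abelian.
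\end{classical}

For a coprime action on a solvable group \(Y\), we also have:
\begin{equation}\label{eq:star}
 \text{if \(X\) centralizes a Sylow \(p\)-subgroup of \(Y\), then }[Y,X]\le O_{p'}(Y).
\end{equation}
Indeed, in this case the normal subgroup \([Y,X]\) equals \([Y_{p'},X]\), where \(Y_{p'}\) is an invariant Hall \(p'\)-subgroup.

\begin{classical}[Frobenius groups]
Let a Frobenius group with kernel \(F\) and complement \(\gen g\) act on a space \(V\) whose characteristic does not divide \(|F|\). Then \([V,F]\) is a free \(\gen g\)-module. Thus \(\nu(g)\) has rank at least \(\dim[V,F]/|g|\).
\end{classical}

\begin{classical}[Hall--Higman theorems]\leavevmode
\begin{enumerate}[label=(HH\arabic*),leftmargin=*]
\item Let \(Y\rtimes\gen c\) act faithfully on a space of characteristic \(p>0\). Suppose that \(Y\) is a \(q\)-group, \(q\ne p\), that \(|c|=s\ne q\) is prime, and that \([Y,c]\ne1\). If \(\nu(c)=0\), then \(q=2\), \(s\) is a Fermat prime, and \(Y\) is nonabelian \cite[Lemma 3.6]{Vas}.
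\item Let a Sylow \(7\)-subgroup \(Q\) of a solvable group \(A\) have exponent \(7\). Then \(O_{7'}(A)Q\trianglelefteq A\), and the quotient acts faithfully on \(Q/\Phi(Q)\) \cite[Theorem A, Lemma 1.2.5]{HH}.
\item Let a \(2'\)-group \(X\) act on a \(2\)-group \(Y\), and let \(c\in X\) act nontrivially. Then \(Y\) has an \(X\)-invariant special subgroup \(Y_0\) such that \(X\) is irreducible on \(Y_0/\Phi(Y_0)\), and \(c\) is nontrivial on \(Y_0/\Phi(Y_0)\) and trivial on \(\Phi(Y_0)\) \cite[Theorem 5.3.8]{Gorenstein}. Here ``special'' includes elementary abelian.
\end{enumerate}
\end{classical}

\subsection{Data on simple groups}

The list in (S1) is obtained from \cite{Zav} by removing \(L_2(49)\) and \(S_4(7)\), which have elements of order \(25\). The other data, and the few further facts quoted in the proofs, are from \cite{Atlas,ModAtlas}.

\begin{enumerate}[label=(S\arabic*),leftmargin=*]
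\item The admissible nonabelian simple groups are among
\[
\begin{gathered}
 A_5,\ A_6,\ U_4(2);\qquad L_2(7),\ L_2(8),\ U_3(3);\\
 A_7,\ A_8,\ A_9,\ A_{10},\ L_3(4),\ U_3(5),\ U_4(3),\ J_2,\ S_6(2),\ O_8^+(2).
\end{gathered}
\]
The orders of the last ten, and of no others, are divisible by \(35\). No order is divisible by \(49\). All outer automorphism groups are \(\{2,3\}\)-groups.

\item The groups with elements of order \(9\) are \(L_2(8)\), \(U_4(2)\), \(U_4(3)\), \(A_9\), \(A_{10}\), \(S_6(2)\), \(O_8^+(2)\). The perfect central covers of the others have no such elements. Among the others, only \(L_3(4)\) and \(U_3(5)\) have outer automorphisms of order \(3\), and \(24\in\omega(\mathrm{PGU}_3(5))\).

\item The group \(L_2(8)\) contains a Frobenius group \(2^3{:}7\). The groups \(A_8\), \(A_9\), \(A_{10}\), \(S_6(2)\), \(O_8^+(2)\) contain \(2^3{:}7{:}3\), and their multipliers are \(2\)-groups. The groups \(U_4(2)\), \(L_3(4)\), \(U_4(3)\) contain a Frobenius group \(2^4{:}5\). Each group of order divisible by \(7\), except \(L_2(8)\), contains \(L_2(7)\), so its covers contain a Frobenius group \(7{:}3\).

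\item Let \(S=L_3(4)\). Then \(\omega(S)=\{1,2,3,4,5,7\}\) and \(\Out(S)\cong C_2\times S_3\). A \(3\)-element of \(\Aut(S)\setminus S\) has order \(3\) and centralizes an element of \(S\) of order \(5\) or \(7\); both cases occur in each such coset. A field automorphism centralizes \(L_2(7)\). The group \(\Aut(S)\) has no elements of order \(20\), and its elements of order \(10\) lie in cosets of type \(2_3\). The element orders in such a coset are \(2,6,8,10\), and its involutions are conjugate. Each of these involutions centralizes a subgroup \(A_5\), inverts an element of order \(7\), and fixes exactly one of the three classes of elements of order \(4\) in \(S\).

\item We have \(\omega(2.L_3(4))=\{1,2,3,4,5,6,7,10,14\}\). The faithful irreducible \(3\)-modular Brauer characters of this group have degrees \(6,10,10,22,22,36,90\). Their absolute values are at most \(4\) on noncentral involutions and at most \(2\) on elements of order \(4\). The character of degree \(6\) is afforded by an orthogonal module \(W\) over \(\F_3\), which gives the embedding \(2.L_3(4)<\Omega_6^-(3)\). It takes the values \(\pm2\) over one class of elements of order \(4\) in \(L_3(4)\) and vanishes over the other two.

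\item The spectrum of \(2.J_2\) consists of the divisors of \(8,12,14,20,30\). The centralizer of an element of order \(3\) contains a four-group if the element lies over \(3A\), and is \(C_3\times\mathrm{SL}_2(3)\) if it lies over \(3B\). A complex character of degree \(6\) takes the value \(-3\) on the former elements. Its reduction modulo \(3\) is defined over \(\F_9\) and gives the unique faithful simple \(\F_3\)-module of dimension \(12\). The square of an element of order \(8\) is fixed-point-free on this module and on no other faithful simple \(\F_3\)-module.
\end{enumerate}

\subsection{Auxiliary lemmas}

\begin{lemma}\label{lem:modules}
Let \(V\) be an admissible \(X\)-module of characteristic \(p\).
\begin{enumerate}
\item Let \(p,s\in\{5,7\}\) and \(q\in\{2,3\}\), and let \(c\in X\) of order \(s\) normalize a \(q\)-subgroup \(Y\). If \((s,q)\ne(5,2)\), or if \(Y\) induces an abelian group on \(V\), then \([Y,c]\) acts trivially.
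\item If \(p\in\{5,7\}\) and \(X\) is quasisimple and acts nontrivially, then \(9\notin\omega(X/Z(X))\).
\item If \(p=3\), \(|b|=3\), and \(\nu(b)\ne0\), then \(C_X(b)\) contains no four-group.
\item If \(p=3\) and \(X=Y\rtimes\gen{c,b}\), where \(Y\) is a \(2\)-group, \(\gen{c,b}\cong7{:}3\), and \(|c|=7\), then \([Y,c]\) acts trivially.
\end{enumerate}
\end{lemma}
\begin{proof}
1) Since \(ps\notin\Om\), we have \(\nu(c)=0\), and (HH1) applies.

2) Otherwise \(Z(X)\) is a \(3\)-group, as \(18,45,63\) are forbidden. By (S2) and (S3), \(X\) contains \(2^3{:}7\) or \(2^4{:}5\). The kernel of this Frobenius group acts nontrivially, which gives the order \(7p\) or \(5p\).

3) Some involution \(t\) of a four-group in \(C_X(b)\) would fix a nonzero vector of \(V\nu(b)\). Then \(\nu(bt)\ne0\), giving \(18\).

4) We may assume that \(Y\) acts faithfully. Suppose that \([Y,c]\ne1\), and take \(Y_0\) from (HH3). Then \(Y_0/\Phi(Y_0)\) has dimension \(3\), and \(c\) has eigenvalues \(\zeta,\zeta^2,\zeta^4\) on it, where \(|\zeta|=7\). Hence \(c\) is fixed-point-free on its exterior square, which maps onto \(Y_0'\). So \(Y_0'=1\) and \(Y_0\cong C_2^3\). All seven nontrivial weights of \(Y_0\) occur on \(V\), since \(c\) permutes them transitively. Let \(t\) be the involution in \(C_{Y_0}(b)\). The three nontrivial weights that are trivial on \(t\) are permuted cyclically by \(b\). Thus \(\nu(b)\ne0\) on \(C_V(t)\), giving \(18\).
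\end{proof}

\begin{lemma}\label{lem:exp}
If \(P\) is a \(3\)-group, \(Z\cong C_5^6\), and \(P\rtimes Z\) is admissible, then \(9\notin\omega(P)\).
\end{lemma}
\begin{proof}
The group \(P\) is generated by the set \(X\) of elements centralized by a maximal subgroup of \(Z\). Any four elements of \(X\) commute with a common element of order \(5\). They therefore generate a group of exponent at most \(3\), which has class at most \(3\) \cite{LW}. Hence \(\gamma_4(P)=1\).

Let \(x_1,\dots,x_n\in X\). Hall's collection process gives elements \(w_I\in\gamma_{|I|}(P)\), indexed by the nonempty subsets of \(\{1,\dots,n\}\), such that
\[
 \Bigl(\prod_{i\in J}x_i\Bigr)^3=\prod_{I\subseteq J}w_I\quad\text{for every }J,
\]
the factors being taken in a fixed order. By induction, \(w_J=1\) for \(|J|\le3\). The other \(w_J\) lie in \(\gamma_4(P)=1\). Thus \((x_1\cdots x_n)^3=1\).
\end{proof}

\begin{lemma}\label{lem:2An}
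Let \(D\cong2.A_n\), \(5\le n\le7\), be normal in an admissible group \(B\). If \(4,5\notin\omega(C_B(D))\), then \(20\notin\omega(B)\).
\end{lemma}
\begin{proof}
An element of order \(20\) would induce an automorphism of \(A_n\) of order \(10\) or \(20\). So \(B/C_B(D)\) would contain \(\mathrm{PGL}_2(9)\) or \(S_7\). Choose a \(2\)-element \(h\in B\) mapping to an element of order \(8\) in \(\mathrm{PGL}_2(9)\), or to a \(4\)-cycle in \(S_7\). Then \(h^2=dt\), where \(d\in D\), \(t\in C_B(D)\), and \(t^2=1\). In the first case \(|d|=8\), so \(|h|=16\). In the second case \(|d|=4\), so \(|h|=8\), and \(h\) centralizes an element of order \(3\) in \(D\). Both cases are impossible.
\end{proof}

\section{The spectra of the three families}

\begin{proposition}\label{prop:H}
If \(n\ge1\), then \(\omega(H_n)=\Om\).
\end{proposition}
\begin{proof}
An element lying over an odd permutation has the same order as that permutation. The other elements form \(A_9\times C_3^n\). The element orders of \(A_9\) are the divisors of \(7,9,10,12,15\). Thus only \(21\) and \(30\) are added to \(\omega(S_9)=\Om\setminus\{21,30\}\).
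\end{proof}

\begin{proposition}\label{prop:E}
The module \(W\) in (S5) extends to an \(\F_3E\)-module. If \(V\) is as in part 3) of Theorem~\ref{thm:main}, then \(\omega(V\rtimes E)=\omega(S_9)\).
\end{proposition}
\begin{proof}
Regard \(D=2.L_3(4)\) as a subgroup of \(\mathrm{GL}(W)\), with central involution \(z=-1\). Since \(W\) is the only faithful absolutely simple module of its dimension, an involutory graph automorphism of \(D\) is induced by a matrix \(\tau\in\mathrm{GL}(W)\) with \(\tau^2=\pm1\). By (S4), \(\tau\) inverts an element \(c\) of order \(7\) and centralizes an element \(a\) of order \(5\).

The order of \(3\) modulo \(7\) is \(6\). So \(c\) has six distinct nontrivial eigenvalues on \(W\), and \(\tau\) interchanges its eigenspaces in pairs. If \(\tau^2=1\), then \(a\) preserves two complementary three-dimensional subspaces of \(W\), which is impossible because \(5\nmid|\mathrm{GL}_3(3)|\). Hence \(\tau^2=-1\), \(\det\tau=1\), and \(\gen{D,\tau}\cong E\).

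The matrix \(\tau\) multiplies the \(D\)-invariant symmetric form by a scalar \(\mu\). If \(e\) is an eigenvector of \(c\), then \((e,e\tau)\ne0\) and
\[
 \mu(e,e\tau)=(e\tau,e\tau^2)=-(e,e\tau).
\]
So every element of \(E\setminus D\) has determinant \(1\) and multiplies the form by \(-1\).

Let \(y\in E\setminus D\) map to an element of order \(8\) in \(L_3(4).2_3\). Then \(d=y^2\in D\) has order \(4\). We claim that \(d\) is fixed-point-free on \(W\). The graph automorphism preserves the Brauer character of \(W\), so the one class of elements of order \(4\) that it fixes is the class over which this character is nonzero. The element \(d\) lies over this class, since it commutes with \(y\). Thus \(d\) has Brauer character value \(\pm2\) and determinant \(1\), and its eigenvalues are \(i,i,-i,-i,\varepsilon,\varepsilon\), where \(\varepsilon=\pm1\).

Write \(W=W_4\perp W_2\), where \(y^4=-1\) on \(W_4\) and \(y^2=\varepsilon\) on \(W_2\). Over \(\F_3\) we have \(x^4+1=(x^2+x-1)(x^2-x-1)\). So \(y\) has determinant \(1\) on \(W_4\), and therefore also on \(W_2\). If \(\varepsilon=1\), then \(y=\pm1\) on the nondegenerate plane \(W_2\), although \(y\) multiplies the form by \(-1\). Hence \(\varepsilon=-1\), as claimed.

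By (S4), the orders in \(E\setminus D\) are \(4,12,8,20\). So \(\omega(E)\) consists of the divisors of \(8,12,14,20\). Every composition factor of the restriction of \(V\) to \(D\) is \(W\). Thus \(z=-1\) on \(V\), and elements of orders \(7\) and \(8\) are fixed-point-free. Every element of order \(6,10,12,14\), or \(20\) has \(z\) as a power, and so has zero norm. The remaining elements have order at most \(5\) and can contribute only the new orders \(9\) and \(15\). The subgroup \(7{:}3\) gives \(9\). The element \(a\) fixes a two-dimensional subspace of \(W\), which gives \(15\). Hence \(\omega(V\rtimes E)=\{1,\dots,10,12,14,15,20\}=\omega(S_9)\).
\end{proof}

\begin{proposition}\label{prop:J}
The simple module of dimension \(12\) in (S6) satisfies the conditions in part 2) of Theorem~\ref{thm:main}. For every \(V\) satisfying them, \(\omega(V\rtimes2.J_2)=\Om\setminus\{21\}\).
\end{proposition}
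\begin{proof}
Let \(g\) of order \(3\) lie over \(3A\). Its trace in the complex representation of degree \(6\) is \(-3\), so \(1+g+g^2=0\) there. This identity survives reduction modulo \(3\), where \(1+g+g^2=(g-1)^2\).

Now let \(V\) be as stated. The central involution \(z\) acts as \(-1\). Elements of order \(8\) are fixed-point-free by (S6). So are elements of order \(7\), since the order of \(9\) modulo \(7\) is \(3\) and their character value in degree \(6\) is \(-1\). An element of order \(6,12,14,15,20\), or \(30\) has a power equal to \(z\) or conjugate to \(g\), so its norm is zero. The remaining orders \(1,2,3,4,5,10\) can contribute only the new order \(9\), which the subgroup \(7{:}3\) does give.
\end{proof}

\section{The commutator kernel}

\begin{lemma}\label{lem:tri}
Let \(G\) be admissible, with \(35\mid|G|\). Then \(O_{5'}(G)\) and \(O_{7'}(G)\) are solvable. If \(49\mid|G|\), then \(|G|_5=5\) and \(7\mid|O_{5'}(G)|\).
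\end{lemma}
\begin{proof}
Let \(\{r,s\}=\{5,7\}\). Suppose that \(X_1\) is a simple direct factor of a nonabelian minimal normal subgroup of a quotient \(\bar G\) of \(G\), and that \(r\mid|X_1|\). An element of order \(s\) cannot centralize \(X_1\). Nor can it move \(X_1\), for it would then centralize a diagonal element of order \(r\). So a Sylow \(s\)-subgroup of \(\bar G\) embeds in \(\Aut(X_1)\), and \(|\bar G|_s\) divides \(|X_1|\) by (S1). A nonabelian chief factor inside \(O_{s'}(G)\) would have order divisible by \(r\), so there is none.

Now let \(49\mid|G|\), so that \(C_7^2\le G\). We may assume that \(O_{\{2,3\}}(G)=1\). Let \(X\) be a minimal normal subgroup. It is not a \(5\)-group, since the action of \(C_7^2\) would give \(35\). If \(X\) is nonabelian and \(5\mid|X|\), then \(49\mid|X_1|\), contrary to (S1). Hence \(X\le O_{5'}(G)\), and \(X\) is a \(7\)-group. It follows that \(G\) contains no \(C_5^2\), that is, \(|G|_5=5\).
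\end{proof}

Let \(G\) be admissible, \(35\mid|G|\), and \(|G|_s=s\), where \(s\in\{5,7\}\). Fix an element \(c\) of order \(s\), and put
\begin{equation}\label{eq:notation}
 A=O_{s'}(G),\quad L=\gen{c^G},\quad K=[A,L],\quad S=LA/A,\quad D=L/K,\quad T=A/K.
\end{equation}
We use the same letter for \(c\) and its images. Each normal subgroup of \(G\) lies in \(A\) or contains \(L\). In particular, a normal section centralized by \(c\) is centralized by \(L\).

\begin{lemma}\label{lem:kernel}
In this notation the following hold.
\begin{enumerate}
\item Either \(|S|=|D|=s\) and \(G/A\le C_s\rtimes C_{s-1}\), or \(G/A\) is almost simple with socle \(S\), the group \(D\) is a perfect central cover of \(S\), and \(T=C_{G/K}(D)\).
\item \(\omega(T)\subseteq\{1,2,3\}\) if \(s=7\), and \(\omega(T)\subseteq\{1,2,3,4,6\}\) if \(s=5\).
\item \(K=[K,L]\), and \(c\) centralizes no nontrivial Sylow subgroup of \(K\).
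\item If \(9\in\omega(G/K)\), then \(9\in\omega(S)\) or \(|S|=7\).
\end{enumerate}
\end{lemma}
\begin{proof}
Every minimal normal subgroup of \(G/A\) has order divisible by \(s\). So \(S\) is the only one, it is simple, and \(C_{G/A}(S)\le S\). The group \(T\) centralizes \(D\), which gives 2) and shows that \(D\) is a central extension of \(S\). Since \(L\) is generated by elements of order \(s\), it is perfect if \(S\) is nonabelian, and \(|D|=s\) otherwise. This proves 1).

If \(L\) is perfect, then \([A,L,L]=[A,L]\) by the three subgroups lemma. Otherwise \(K=[A,c]=[A,c,c]\). The rest of 3) follows from \eqref{eq:star}.

Let \(x\in G/K\) have order \(9\), and suppose that 4) fails. By 2), \(S\) is nonabelian. The Sylow \(3\)-subgroups of the central product \(DT\) have exponent \(3\) by (S2), so \(x\) induces an outer automorphism. Then \(S=L_3(4)\) by (S2). By (S4), \(x\) centralizes an element of order \(5\) or \(7\) in \(S\), and hence in \(D\). This gives \(45\) or \(63\).
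\end{proof}

\section{Groups with a noncyclic Sylow \(7\)-subgroup}\label{sec:A}

In this section \(G\) is admissible, \(9,20\in\omega(G)\), and \(49\mid|G|\). By Lemma~\ref{lem:tri} we may use \eqref{eq:notation} with \(s=5\), and \(7\mid|A|\). We write \(a\) instead of \(c\).

Let \(Q\) be an \(a\)-invariant Sylow \(7\)-subgroup of \(A\). Put \(R=O_{7'}(A)\) and \(V=Q/\Phi(Q)\). The group \(Q\) has exponent \(7\), and \(a\) is fixed-point-free on it. The order of \(7\) modulo \(5\) is \(4\). So \(\dim V\ge4\), and every nontrivial \(a\)-invariant subgroup of \(Q\) contains \(C_7^4\). By (HH2), \(RQ\trianglelefteq G\), and the \(\{2,3\}\)-group \(B_0=A/RQ\) is faithful on \(V\). Since \(a\) acts nontrivially, \(V\) is a faithful admissible module for \(B=G/RQ\).

\subsection{The normal \(3\)-subgroup}

\begin{lemma}\label{lem:P}
We have \(9\notin\omega(S)\), and \(a\) centralizes a Sylow \(3\)-subgroup of \(B_0\). The group \(R\) has a normal Sylow \(3\)-subgroup \(P\) of index at most \(2\), and \(a\) acts nontrivially on \(P\).
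\end{lemma}
\begin{proof}
Let \(\bar L\) be the image of \(L\) in \(B\). By Lemma~\ref{lem:modules}(1), \(a\) centralizes \(Z(O_2(B_0))\) and every \(a\)-invariant Sylow \(3\)-subgroup of \(B_0\). Hence \(\bar L\) centralizes \(Z(O_2(B_0))\), and \([B_0,\bar L]\le O_2(B_0)\) by \eqref{eq:star}. If \(9\in\omega(S)\), then \(O_2(B_0)=1\), since \(18\) is forbidden. So \(\bar L\) is quasisimple, contrary to Lemma~\ref{lem:modules}(2). Thus \(9\notin\omega(S)\).

By Lemma~\ref{lem:kernel}(4), \(3\mid|K|\). So \(a\) centralizes no Sylow \(3\)-subgroup of \(A\), by \eqref{eq:star}. It therefore acts nontrivially on an invariant Sylow \(3\)-subgroup \(P\) of \(R\). In particular, \(P\) is noncyclic.

Take \(Z\cong C_7^4\) in \(Q\). Let \(\{p,q\}=\{2,3\}\), and suppose that a \(Z\)-invariant Sylow \(p\)-subgroup \(Y\) of \(R\) has order greater than \(p\). If \(Z\) centralizes \(Y\), put \(Z_0=Z\). Otherwise let \(Z_0\) be the kernel of a nontrivial irreducible summand of \(Y/\Phi(Y)\). Such a summand has dimension \(3\) or \(6\), and \(|Z:Z_0|=7\). In both cases \(C_Y(Z_0)\) has order greater than \(p\). It has exponent \(p\), since \(28\) and \(63\) are forbidden. Thus \(G\) contains \(C_p^2\times C_7^2\). If \(O_q(R)\ne1\), then some element of order \(p\) and some element of order \(7\) in this subgroup have a common nontrivial fixed point in \(O_q(R)\), which gives \(42\). Hence \(O_q(R)=1\).

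Taking \(p=3\), we obtain \(O_2(R)=1\), so \(O_3(R)\ne1\). Taking \(p=2\), we then obtain \(|R|_2\le2\). Hence \(P\trianglelefteq R\).
\end{proof}

It follows that \(P\) and \(PQ\) are normal in \(G\), and \(C_G(P)\le A\). Put
\[
 N=N_G(Q),\qquad \Gamma=G/PQ,\qquad \Gamma_0=A/PQ.
\]
Then \(G=PN\), and \(V\) is an admissible \(\Gamma\)-module. Since \(|PQ|\) is odd, every \(2\)-subgroup of \(\Gamma\) is the isomorphic image of a subgroup of \(N\).

\begin{lemma}\label{lem:inv}\leavevmode
\begin{enumerate}
\item If \(t\in N\) is an involution and \(C_Q(t)\) is noncyclic, then \(t\) inverts \(P\) and \(t\in A\). Consequently, \(\dim C_V(t)\le1\) for each involution \(t\in\Gamma\setminus\Gamma_0\), and no involution of \(\Gamma\) inverts an element of order \(5\).
\item The element \(a\) centralizes every \(a\)-invariant \(2\)-subgroup of \(N\).
\end{enumerate}
\end{lemma}
\begin{proof}
1) A subgroup \(C_7^2\le C_Q(t)\) acts on \(C_P(t)\). Since \(42\) is forbidden, \(C_P(t)=1\), and \(t\) inverts \(P\). Then \([t,G]\le C_G(P)\le A\). The group \(G/A\) has no central involution, so \(t\in A\). An involution of \(\Gamma\) inverting an element of order \(5\) would lie outside \(\Gamma_0\) and have a fixed space of dimension \(\frac12\dim V\ge2\).

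2) Otherwise (HH3) gives a special \(2\)-group \(Y=[Y,a]\le N\) with \(|Y/\Phi(Y)|=16\) and \([\Phi(Y),a]=1\). Since \(|R|_2\le2\), the group \(Y\) acts nontrivially on \(V\). Over an algebraic closure, take a simple \(Y\gen a\)-constituent \(V_1\) of \(V\) on which \(Y\) is nontrivial. The kernel of \(Y\) on \(V_1\) lies in \(\Phi(Y)\), and \(\Phi(Y)\) acts by scalars \(\pm1\). The image of \(Y\) is nonabelian by (HH1). So it is extraspecial of order \(32\), and \(\dim V_1\ge4\).

This image contains a noncentral involution, whose fixed space has dimension \(\frac12\dim V_1\). A preimage \(t\in Y\setminus\Phi(Y)\) of it is an involution, since \(28\) is forbidden. By 1), \(t\) inverts \(P\), and so do its conjugates under \(\gen a\). These conjugates generate \(Y\). Hence \(Y\) induces a group of order \(2\) on \(P\), contrary to \(Y=[Y,a]\).
\end{proof}

\subsection{Solvability}

\begin{proposition}\label{prop:Asolv}
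The group \(G\) is solvable.
\end{proposition}
\begin{proof}
By the last two lemmas, \(a\) centralizes Sylow \(2\)- and \(3\)-subgroups of \(\Gamma_0\). So the image \(\tilde L\) of \(L\) in \(\Gamma\) centralizes \(\Gamma_0\). Suppose that \(S\) is nonabelian. Then \(\tilde L\) is quasisimple and \(\Gamma_0=C_\Gamma(\tilde L)\).

Since \(|S|_5=5\) and \(9\notin\omega(S)\), the group \(S\) is \(A_5,A_6,A_7,A_8\), or \(L_3(4)\). For \(S=A_8\), a Hall \(\{2,7\}\)-subgroup of the preimage of \(2^3{:}7\) in \(B\) contradicts Lemma~\ref{lem:modules}(1). For \(S=L_3(4)\), a Hall \(\{2,5\}\)-subgroup of the preimage of \(2^4{:}5\) in \(N\) contradicts Lemma~\ref{lem:inv}(2). So \(S=A_n\) with \(5\le n\le7\).

By Lemma~\ref{lem:inv}(1), \(\tilde L\) contains no dihedral group of order \(10\), so its center has even order. The groups \(6.A_6\) and \(6.A_7\) have elements of order \(24\). Hence \(\tilde L\cong2.A_n\). Let \(z\) be its central involution, and take a quaternion subgroup of order \(8\) in \(\tilde L\). If \(C_V(z)\ne0\), then an element of order \(4\) in this subgroup fixes a nonzero vector, giving \(28\). Thus \(z=-1\) on \(V\).

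Suppose that \(u\in\Gamma_0\) has order \(4\). Both \(u\) and \(zu\) are fixed-point-free on \(V\), so \(u^2=-1\) on \(V\). Let \(d\) be an element of order \(4\) in the quaternion subgroup. Then \((du)^2\) acts trivially on \(V\), and \(du\) is conjugate to \(zdu\). Hence \(\dim C_V(du)=\frac12\dim V\ge2\). Since \(28\) is forbidden, \(du\) is an involution. It lies outside \(\Gamma_0\), contrary to Lemma~\ref{lem:inv}(1).

So \(4\notin\omega(\Gamma_0)\), and Lemma~\ref{lem:2An} gives \(20\notin\omega(\Gamma)\). But \(PQ\) is a \(\{3,7\}\)-group and \(20\in\omega(G)\), a contradiction.
\end{proof}

\subsection{The orders \(14\) and \(12\)}

Now \(|S|=5\), the image of \(\gen a\) is normal in \(\Gamma\), and its centralizer is \(\gen a\times\Gamma_0\). Put \(M=N_N(\gen a)\) and \(M_0=M\cap A\). By the Frattini argument, \(G=PQM\). So \(M\) contains a Sylow \(2\)-subgroup of \(G\), and \(PM_0\) contains a Sylow \(3\)-subgroup. The group \(M_0\) centralizes \(a\), whence \(\omega(M_0)\subseteq\{1,2,3,4,6\}\). It has an element of order \(4\), since \(20\in\omega(G)\).

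By Lemma~\ref{lem:inv}(1), every involution \(t\in M\) lies in \(M_0\). So \(C_Q(t)\) is \(a\)-invariant, and is trivial or noncyclic. Therefore
\begin{equation}\label{eq:dich}
 \text{an involution \(t\in M\) inverts \(Q\) if \(C_Q(t)=1\), and inverts \(P\) otherwise.}
\end{equation}

\begin{proposition}\label{prop:14}
We have \(14\notin\omega(G)\).
\end{proposition}
\begin{proof}
Suppose otherwise. The image of \(Q\) is a normal Sylow subgroup of \(G/P\), so there is an involution \(t\in M_0\) with \(C_Q(t)\ne1\). By \eqref{eq:dich}, \(t\) inverts \(P\), and \(P\) is abelian. It is generated by the centralizers of elements of order \(7\), so it has exponent \(3\). Some element of order \(9\) has the form \(vb\), where \(v\in P\) and \(b\) is a \(3\)-element of \(M_0\). Hence \(|b|=3\) and \(\nu(b)\ne0\) on \(P\).

Put \(J=C_{M_0}(P)\), and suppose that a Sylow \(2\)-subgroup \(U\) of \(J\) is nontrivial. All involutions of \(U\) invert \(Q\) by \eqref{eq:dich}, so \(U\) has a unique involution \(z\). By the Frattini argument, we may replace \(b\) by an element of order \(3\) in \(bJ\) that normalizes \(U\). Then \(z\) centralizes \(P\gen b\), giving \(18\). Thus \(|J|\) is odd.

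The subgroup \(\gen tJ\) is normal in \(M_0\). Hence \(M_0=JM_1\), where \(M_1=C_{M_0}(t)\). So we may assume that \(b\in M_1\), and \(M_1\) contains an element \(u\) of order \(4\). The only involution of \(M_1\) that inverts \(P\) is \(t\). By \eqref{eq:dich}, all the others invert \(Q\).

Consider the action of \(M_1\) on \(V_+=Z(C_Q(t))\ne1\). Elements of orders \(3\) and \(4\) are fixed-point-free on \(V_+\), since \(42\) and \(28\) are forbidden. So the kernel of this action is \(\gen t\). Put \(w=u\) if \(u^2=t\), and \(w=u^2\) otherwise. In either case \(w\) inverts \(V_+\). Thus \(\gen{t,w}\) is a normal subgroup of order \(4\) in \(M_1\). The element \(b\) fixes \(t\), so it centralizes this subgroup. If the subgroup is cyclic, then \(12\in\omega(M_0)\). If it is a four-group, we contradict Lemma~\ref{lem:modules}(3).
\end{proof}

\begin{proposition}\label{prop:12}
If \(8\in\omega(G)\), then \(12\notin\omega(G)\).
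\end{proposition}
\begin{proof}
Let \(U\le M\) be a Sylow \(2\)-subgroup of \(G\), and let \(y\in U\) have order \(8\). By Proposition~\ref{prop:14}, all involutions of \(U\) invert \(Q\). So \(z=y^4\) is the only one, and \(U\) is cyclic of order \(8\) or generalized quaternion of order \(16\). The normal subgroup \(U_0=U\cap M_0\) has exponent \(4\) and cyclic quotient. Hence it has index \(2\), and \(U_0=\gen{y^2}\) or \(U_0\cong Q_8\), respectively. In particular, \(y\) inverts \(a\).

The group \(\gen{y^2}\) is a Sylow \(2\)-subgroup of \(C_A(y^2)\). So \(C_A(y^2)=\gen{y^2}\times Y\), where \(Y\) is a \(3\)-group normalized by \(a\) and \(y\). Since \(24\) is forbidden, \(y\) inverts \(Y\). Then \([a,y]\), and hence \(a\), centralizes \(Y\). Since \(60\) is forbidden, \(Y=1\). Thus \(y^2\) centralizes no element of order \(3\) in \(G\). This proves the assertion when \(U\) is cyclic.

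Let \(U_0\cong Q_8\). The Frobenius group \(Q\gen y\) acts on \(P/\Phi(P)\), and \(24\) is forbidden. So \(Q\) centralizes \(P\), and \(P\) has exponent \(3\). It follows that \(3\mid|\Gamma_0|\). As \(14\notin\omega(G)\), we have \(R=P\). Hence \(\Gamma\) is faithful on \(V\), and the image of \(z\) is central in \(\Gamma\).

Since \(12\notin\omega(\Gamma_0)\), every element of order \(4\) in \(U_0\) inverts \(O_3(\Gamma_0)\). One such element is the product of two others, so \(O_3(\Gamma_0)=1\). Thus \(F(\Gamma_0)\) is a self-centralizing subgroup of \(Q_8\) admitting an automorphism of order \(3\). Therefore \(\Gamma_0\cong\mathrm{SL}_2(3)\).

All elements of order \(4\) in \(U_0\) are now conjugate to \(y^2\) in \(G\), so they centralize no element of order \(3\). In particular, they all invert \(C_P(z)\), and as before \(C_P(z)=1\). An element of \(U\setminus U_0\) induces an outer automorphism of \(U_0\), so it inverts \(\Gamma_0/O_2(\Gamma_0)\). It therefore centralizes no element of order \(3\) in \(\Gamma\). If it has order \(4\), it centralizes none in \(P\) either. Hence \(12\notin\omega(G)\).
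\end{proof}

\section{A cyclic Sylow \(7\)-subgroup and a radical of order divisible by \(5\)}\label{sec:B}

From now on \(|G|_7=7\), and we use \eqref{eq:notation} with \(s=7\).

\begin{proposition}\label{prop:B}
Let \(G\) be admissible, \(|G|_7=7\), \(9\in\omega(G)\), and \(5\mid|A|\). Then \(G\) is solvable and \(8\notin\omega(G)\).
\end{proposition}
\begin{proof}
Let \(V\) be a chief \(5\)-factor of \(G\) inside \(A\). The Fitting subgroup of \(A/C_A(V)\) is a \(\{2,3\}\)-group, and \(c\) centralizes it by Lemma~\ref{lem:modules}(1). So \(c\) centralizes \(A/C_A(V)\), and \(K\) centralizes \(V\). As this holds for every \(V\), the group \(K\) has a normal \(5\)-complement \(R\). Since \(5\nmid|T|\), the \(5\)-group \(Q=K/R\) is nontrivial. The element \(c\) is fixed-point-free on \(Q\), and the order of \(5\) modulo \(7\) is \(6\). So every nontrivial \(c\)-invariant subgroup of \(Q\) has a center of rank at least \(6\).

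\emph{Step 1. If \(3\mid|K|\), then \(G/K\) has no subgroup \(\gen{c,b}\cong7{:}3\).}
Suppose that it has one, with \(|b|=3\). Its preimage in \(G/R\) is \(Q\rtimes\gen{c,b}\). A Hall \(2'\)-subgroup of its preimage in \(G\) is an extension of a Sylow \(3\)-subgroup \(P\) of \(K\) by this group. By Lemma~\ref{lem:kernel}(3), \(c\) is nontrivial on \(U=P/\Phi(P)\), so \(U\nu(b)\ne0\). Also \(C_{Z(Q)}(b)\) has rank at least \(6/3=2\). Hence some element \(a\) of order \(5\) in this centralizer fixes a nonzero vector of \(U\nu(b)\). Then \(\nu(ab)\ne0\), giving \(45\).

\emph{Step 2. The group \(G\) is solvable.}
Suppose that \(S\) is nonabelian. The group \(D\) acts nontrivially on \(V\), so \(9\notin\omega(S)\) by Lemma~\ref{lem:modules}(2). By Lemma~\ref{lem:kernel}(4), \(3\mid|K|\). But \(D\) contains \(7{:}3\) by (S3), contrary to Step 1.

Thus \(|S|=7\) and \(G/R=Q\rtimes B\), where \(c\in B\cong G/K\). Here \(\gen c\trianglelefteq B\), \(C_B(c)=\gen c\times T\), and \(B/C_B(c)\le C_6\).

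\emph{Step 3. Some \(b\in T\) of order \(3\) is fixed-point-free on \(Q\).}
Choose \(x\in G\) of order \(9\) whose image \(\bar x\) in \(G/R\) lies in \(B\).

If \(|\bar x|=9\), then \(\bar x\) does not centralize \(c\), and \(b=\bar x^3\) lies in \(T\). If \(C_Q(b)\ne1\), the Frobenius group \(\gen{c,\bar x}/\gen b\) acts on \(Z(C_Q(b))\). Then \(\bar x\) has a nontrivial fixed point there, giving \(45\).

If \(|\bar x|\le3\), then \(3\mid|K|\), and \(b=\bar x\) lies in \(T\) by Step 1. If \(C_Q(b)\ne1\), it contains a subgroup \(Z\cong C_5^6\). A Hall \(2'\)-subgroup of the preimage of \(\gen b\times Z\) in \(G\) can be chosen to contain \(x\), and this contradicts Lemma~\ref{lem:exp}. So \(C_Q(b)=1\), and in particular \(b\ne1\).

\emph{Step 4. We have \(8\notin\omega(G)\).}
Let \(Q_0\cong Q\) be a \(c\)-invariant Sylow \(5\)-subgroup of \(K\). The group \(N_A(Q_0)\) maps onto \(T\), and by coprime action so does the centralizer of \(c\) in it. Lift \(b\) to a \(3\)-element \(b_0\) of this centralizer. It has order \(3\), since \(63\) is forbidden. Its image in \(G/R\) lies in the coset \(Qb\), all of whose elements are conjugate to \(b\). So \(Q_0\gen{cb_0}\) is a Frobenius group with complement of order \(21\), and it meets \(R\) trivially. Since \(42\) and \(63\) are forbidden, \(Q_0\) centralizes every chief factor of \(G\) inside \(R\). Hence \(K=R\times Q_0\) and \(Q_0\trianglelefteq G\).

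Suppose that \(y\in G\) has order \(8\). It is fixed-point-free on the \(B\)-module \(Z=Z(Q_0)\). Let \(\bar y\) be its image in \(B\). If \(\bar y\) centralizes \(c\), then \(\bar y\in T\) and \(\bar y^2=1\), so \(\bar y\) inverts \(Z\). Otherwise \(\bar y\) inverts \(c\), and \(\bar y^2\in T\) has order at most \(2\). The dihedral group \(\gen{c,\bar y}/\gen{\bar y^2}\) acts on \(C_Z(\bar y^2)\), with both \(c\) and \(\bar y\) fixed-point-free. So \(C_Z(\bar y^2)=1\), and \(\bar y^2\) inverts \(Z\).

In both cases the image of \(T\) in \(\Aut(Z)\) contains \(-1\). It also contains the image of \(b\), of order \(3\). Hence \(6\in\omega(T)\), contrary to Lemma~\ref{lem:kernel}(2).
\end{proof}

\section{Groups whose radical is a \(\{2,3\}\)-group}\label{sec:C}

In this section \(G\) is admissible, \(9,20\in\omega(G)\), \(|G|_7=7\), and \(A=O_{7'}(G)\) is a \(\{2,3\}\)-group. Then \(S\) is one of the last ten groups in (S1). Fix a subgroup \(\gen{c,b}\cong7{:}3\) of \(D\), with \(|b|=3\).

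\subsection{The kernel has prime-power order}

\begin{lemma}\label{lem:ppower}
The group \(K\) is a \(2\)-group or a \(3\)-group.
\end{lemma}
\begin{proof}
Suppose otherwise. We work in \(L\) and use only its admissibility, the quotient \(L/K=D\), and the equality \(K=[K,L]\). The last implies that \(c\) acts nontrivially on every nontrivial quotient of \(K\) by a normal subgroup of \(L\).

Factor \(L\) by a normal subgroup \(M\le K\) maximal subject to \(6\mid|K/M|\). Let \(W\le K\) be a minimal normal subgroup of \(L\). Then \(W\) is an elementary abelian \(p\)-group, and \(K/W\) is a nontrivial \(q\)-group, where \(\{p,q\}=\{2,3\}\).

Suppose that \(K\) centralizes \(W\). Then \(K=K_2\times K_3\), and \(c\) acts nontrivially on the Frattini quotients of both Sylow subgroups. So \(\nu(b)\ne0\) on both. The first consequence, from \(K_3\), is that \(b\) has a preimage \(x\in L\) of order \(9\). From \(K_2\) we get that \(x\) has a nontrivial fixed point on \(K_2/\Phi(K_2)\), and hence on \(K_2\). This gives \(18\).

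So \(P=K/C_K(W)\) is a nontrivial \(q\)-group. It is faithful on the simple admissible module \(W\) for \(X=L/C_K(W)\), and \([P,c]\ne1\). If \(q=2\), then \(\gen{c,b}\) lifts to \(X\), contrary to Lemma~\ref{lem:modules}(4).

Let \(q=3\). Lift \(c\) to an element of order \(7\) in \(X\), and lift \(b\) to a \(3\)-element of \(N_X(\gen c)\). Then \(b^3\in C_P(c)\) and \(b^9=1\). Put \(Z=\Omega_1(Z(P))\). In each of two cases we find an element of order \(9\) with a nonzero fixed vector on \(W\), which gives \(18\).

\emph{Case 1: \([Z,c]\ne1\).}
Then \([Z,c]\) has rank at least \(6\). So the image \(Z_1\) of the operator \(1+b+b^2\) on \(Z\) has rank at least \(2\). Choose a weight \(\chi\) of \(Z\) on \(W\) that is nontrivial on \(Z_1\). It is not fixed by \(b\). The element \(b^3\) centralizes \(Z\) and has an eigenvector \(w\) in the weight space of \(\chi\), with eigenvalue \(\lambda\), \(\lambda^3=1\). At least three elements \(v\in Z_1\) satisfy \(\chi(v)=\lambda^{-1}\). Choose one with \(vb^3\ne1\). There is \(u\in Z\) such that \(x=ub\) satisfies \(x^3=vb^3\). Then \(|x|=9\), and \(x\) fixes \(w+wx+wx^2\). This vector is nonzero, since its summands have distinct weights.

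\emph{Case 2: \([Z,c]=1\).}
Then \(Z\le Z(X)\). So \(|Z|=3\), and \(Z\) is fixed-point-free on \(W\). By (HH1), \(C_W(c)\ne0\). Since \(42\) and \(63\) are forbidden, \(C_P(c)\) has exponent \(3\), and its nontrivial elements are fixed-point-free on \(C_W(c)\). Hence \(C_P(c)=Z\) and \(b^3\in Z\). The cyclic group \(Z(P)\) is centralized by \(c\), so it equals \(Z\).

Let \(Z_2\) be the second center of \(P\). The group \(Z_2/Z\) is nontrivial and elementary abelian, and \(c\) is fixed-point-free on it. So \(1+b+b^2\ne0\) on \(Z_2/Z\), and there is \(u\in Z_2\) such that \(x=ub\) satisfies \(x^3\in Z_2\setminus Z\). Thus \(|x|=9\), and all elements of \(x^3Z\) are conjugate in \(P\). The noncyclic group \(\gen{x^3}\times Z\) acts on \(W\), so \(C_W(x^3)\ne0\). Now the noncyclic group \((\gen x\times Z)/\gen{x^3}\) acts on \(C_W(x^3)\). Hence some element of \(xZ\) fixes a nonzero vector, and this element has order \(9\).
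\end{proof}

\subsection{The kernel is a \(2\)-group}

\begin{proposition}\label{prop:two}
If \(K\) is a \(2\)-group, possibly trivial, then \(G\cong S_{10}\) or \(G\cong H_n\) for some \(n\ge0\).
\end{proposition}
\begin{proof}
We have \(9\in\omega(G/K)\). By Lemma~\ref{lem:kernel}(4), \(S\) is \(A_9\), \(A_{10}\), \(U_4(3)\), \(S_6(2)\), or \(O_8^+(2)\). Since \(18\) is forbidden, \(T\) is a \(3\)-group. If \(S\ne A_9\), then \(8\in\omega(S)\), so \(T=1\). Thus \(D\cong S\) in all cases.

Let \(W\) be a chief factor of \(G\) inside \(K\), if there is one. It is an admissible \(G/K\)-module on which elements of order \(9\) are fixed-point-free. In particular, \(D\) acts faithfully.

\emph{Step 1. If \(S=A_{10}\) or \(G/A\cong S_9\), then \(K=1\).}
There is \(y\in G/K\) of order \(8\) such that \(y^4\in D\) is a product of four disjoint transpositions. This involution inverts a \(9\)-cycle. So \(W\) is a free \(\gen{y^4}\)-module, and \((y-1)^4\) has rank \(\frac12\dim W\). All Jordan blocks of \(y\) therefore have size \(8\), and \(\nu(y)=(y-1)^7\ne0\). This gives \(16\).

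\emph{Step 2. If \(S=U_4(3)\), then \(K=1\).}
Use the Hermitian form \(x_1\bar y_4+x_2\bar y_2+x_3\bar y_3+x_4\bar y_1\). Let \(O\) be the unipotent radical of the stabilizer of the first coordinate point. It is extraspecial of order \(3^5\) and exponent \(3\). Put \(Z=Z(O)\). Let \(y\) be the image of \(\operatorname{diag}(\lambda,\lambda^2,1,\lambda^{-3})\), where \(\lambda\in\F_9\) has order \(8\). Then \(|y|=8\), \(y\) inverts \(Z\), and \(y^4\) inverts \(O/Z\).

The symplectic space \(O/Z\) is a unitary plane over \(\F_3[y^2]\cong\F_9\). So it has a \(y^2\)-invariant totally isotropic subspace of order \(9\). Its preimage is an elementary abelian group \(Z\times Y\), where \(Y\) is inverted by \(y^4\). Take a nontrivial weight \(\chi\) of \(Z\) on \(W\). Its nine extensions to \(Z\times Y\) are conjugate under \(O\), so all of them occur. An extension that is nontrivial on \(Y\) has an orbit of length \(4\) under \(y^2\). Also \(y\) interchanges the weight spaces of \(\chi\) and \(\chi^{-1}\). Thus \(y\) cyclically permutes eight independent subspaces, again giving \(16\).

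\emph{Step 3. If \(S=A_9\), \(S_6(2)\), or \(O_8^+(2)\), then elements of order \(5\) are fixed-point-free on \(K\).}
The three classes of elements of order \(5\) in \(O_8^+(2)\) are permuted by triality, so each meets a subgroup \(S_6(2)\). Hence it suffices to consider an admissible module \(W\) of characteristic \(2\) for \(S=A_9\) or \(S_6(2)\).

Each of these groups has an element \(g\) of order \(3\) whose normalizer \(N_S(\gen g)\) is a maximal subgroup, namely \((C_3\times A_6){:}2\) or \(S_3\times S_6\). The subgroup \(A_6\) centralizing \(g\) contains a conjugate \(g'\) of \(g\). Since \(24\) is forbidden, elements of order \(4\) in \(A_6\) have zero norm on \(C_W(g)\). The Frobenius subgroup \(3^2{:}4\) then shows that \(A_6\) acts trivially on \(C_W(g)\). So \(C_W(g)=C_W(g')\) is invariant under two distinct maximal subgroups, and hence under \(S\). The kernel of \(S\) on this space contains \(g\), so it is \(S\). As elements of order \(9\) are fixed-point-free, \(C_W(g)=0\).

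The element \(g\) lies in a subgroup \(A_5\). The absolutely simple \(A_5\)-modules in characteristic \(2\) have dimensions \(1,2,2,4\). Elements of order \(3\) are fixed-point-free only on those of dimension \(2\), where elements of order \(5\) are fixed-point-free too. Since \(|S|_5=5\), Step 3 follows.

\emph{Step 4.}
By Steps 1--3, an element of order \(20\) keeps its order in \(G/A\). None of the five simple groups has such an element, and \(\Out(S_6(2))=1\). If \(S=O_8^+(2)\), then \(G/A\) contains \(O_8^+(2).2\ge C_2\times S_6(2)\), giving \(18\). In \(U_4(3)\), a subgroup of order \(5\) is self-centralizing. So for this socle \(G/A\) contains \(U_4(3).4=\mathrm{PGU}_4(3)\), giving \(28\). Hence \(G/A\cong S_9\) or \(S_{10}\), and \(K=1\) by Step 1.

In the second case \(G\cong S_{10}\). In the first, let \(y\in G\) of order \(8\) map to an \(8\)-cycle. Then \(y^2\in D\) centralizes \(T\), and \(C_T(y)=1\) because \(24\) is forbidden. So \(y\) inverts \(T\), and \(T\) is elementary abelian. Thus \(G=T\rtimes D\gen y\cong H_n\).
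\end{proof}

\subsection{The kernel is a \(3\)-group}

\begin{proposition}\label{prop:three}
If \(K\) is a nontrivial \(3\)-group, then \(G\) is one of the groups \(V\rtimes2.J_2\) or \(V\rtimes E\) in Theorem~\ref{thm:main}.
\end{proposition}
\begin{proof}
Put \(B=G/K\), so that \(20\in\omega(B)\). The module \(V=K/\Phi(K)\) is admissible for \(B\), and \(c\) acts nontrivially on it. So the kernel of \(D\) on \(V\) is central. Also \(\nu(b)\ne0\) on \(V\), and the same holds for every subgroup \(7{:}3\) of \(D\).

\emph{Step 1. Every involution \(t\in T\) lifts to an involution inverting \(K\), and \(|T|_2\le2\).}
Let \(t_0\in G\) be an involution over \(t\), and suppose that \(K_0=C_K(t_0)\ne1\). Then \(K_0/\Phi(K_0)\) is an admissible module for \(C_G(t_0)/K_0\cong C_B(t)\ge D\gen t\), and \(t\) acts trivially on it. If \(c\) also acts trivially, we get \(42\). Otherwise \(\nu(bt)\ne0\), and we get \(18\). So \(t_0\) inverts \(K\). A Sylow \(2\)-subgroup of \(T\) is elementary abelian and all its involutions act as \(-1\) on \(V\). Hence its order is at most \(2\).

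We record two consequences. First, if \(D\) has a central involution \(z\), then \(T=\gen z\), because \(6\notin\omega(T)\). In this case \(K\) is abelian, and the centralizer of an involution over \(z\) is a complement to \(K\). Thus \(G\cong K\rtimes B\). Second,
\begin{equation}\label{eq:eight}
 \text{if \(y\in B\) has order \(8\) and commutes with an involution \(t\in T\), then }C_K(y^2)=1.
\end{equation}
Indeed, \(K\) is abelian, and \(y\) and \(yt\) both have order \(8\). They act on \(C_K(y^2)\) as \(y\) and \(-y\), so one of them would have a nontrivial fixed point, giving \(24\).

\emph{Step 2. Either \(D\cong2.J_2\) or \(S=L_3(4)\).}
By (S3) and Lemma~\ref{lem:modules}(4), \(S\) is not \(A_8\), \(A_9\), \(A_{10}\), \(S_6(2)\), or \(O_8^+(2)\).

Let \(S\) be \(A_7\), \(U_3(5)\), \(U_4(3)\), or \(J_2\). Then \(S\) has an element \(g\) of order \(3\) that lies in a subgroup \(A_4\) and centralizes a four-group. Indeed, a \(3\)-cycle in \(A_7\) has these properties, the two unitary groups contain \(A_7\), and \(J_2\) contains \(A_4\times A_5\). If \(|Z(D)|\) is odd, a nontrivial composition factor of the \(D\)-module \(V\) is an admissible \(S\)-module. The Frobenius group \(A_4\) gives \(\nu(g)\ne0\) on it, contrary to Lemma~\ref{lem:modules}(3). So \(D\cong2.S\) and \(T=Z(D)\). Now \(U_3(5)\) has no double cover, \(2.U_4(3)\) has elements of order \(18\), and \(2.A_7\) is excluded by Lemma~\ref{lem:2An}.

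\emph{Step 3. The case \(D\cong2.J_2\).}
Since \(24\in\omega(\Aut(J_2))\), we have \(B=D\) and \(G\cong K\rtimes2.J_2\). The subgroup \(C_5^2\) of \(D\) acts on the abelian group \(K\), and \(45\) is forbidden. So \(K\) has exponent \(3\). By \eqref{eq:eight} and (S6), its composition factors are faithful of dimension \(12\). By Lemma~\ref{lem:modules}(3) and (S6), the elements \(g\) of order \(3\) over \(3A\) satisfy \((g-1)^2=\nu(g)=0\) on \(K\).

\emph{Step 4. The case \(S=L_3(4)\).}
Since \(20\notin\omega(\Aut(S))\), the group \(T\) has even order, and \(B/T\) has an element of order \(10\). By (S4), \(B/T\) contains \(S.2_3\). Choose \(y\in B\) of order \(8\) over an element of order \(8\) in this extension. A Sylow \(2\)-subgroup of \(B\) containing \(y\) meets \(T\) in a group \(\gen t\) of order \(2\). So \(y\) commutes with \(t\), and \(y^2\) is fixed-point-free on \(V\) by \eqref{eq:eight}. Since \(6\notin\omega(T)\), we have \(|Z(D)|\le2\).

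Suppose that \(D=S\). Then \(y^2=d\) or \(y^2=dt\), where \(d\in S\) has order \(4\). The element \(d\) is regular unipotent. It lies in a parabolic subgroup \(Y\rtimes\mathrm{SL}_2(4)\), where \(Y\cong C_2^4\), \(d^2\in[Y,d]\), and \(|[Y,d]|=4\). All fifteen nontrivial weights of \(Y\) occur on \(V\), since \(\mathrm{SL}_2(4)\) permutes them transitively. Choose one that is trivial on \(d^2\) but not on \([Y,d]\). Then \(d\) interchanges its weight space with another one, and \(d^2\) is trivial on both. So \(d\) has both eigenvalues \(1\) and \(-1\) on \(V\). Hence \(C_V(y^2)\ne0\), a contradiction.

Thus \(D\cong2.S\), \(T=\gen z\), and \(G\cong K\rtimes B\). The order of \(B/D\) is not divisible by \(3\). Otherwise \(21\in\omega(B)\) by (S4), and \(z\) would give \(42\). Suppose that an element \(\sigma\in B\) induces a field automorphism. It centralizes a subgroup \(7{:}3\) of \(D\). If \(|\sigma|=4\), we get \(28\). If \(|\sigma|=2\), the four-group \(\gen{\sigma,z}\) contradicts Lemma~\ref{lem:modules}(3). Each four-group in \(\Out(S)\) contains the class of a field automorphism, up to conjugacy. Therefore \(B/T=S.2_3\). As \(20\in\omega(B)\), the outer involutions lift to elements of order \(4\), and \(B\cong E\).

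The element \(d=y^2\in D\) has order \(4\) and is fixed-point-free on \(K\). If \(\varphi\) is a faithful irreducible Brauer character of \(D\) of degree at least \(10\), then by (S5)
\[
 \varphi(1)+\varphi(d^2)+\varphi(d)+\varphi(d^{-1})\ge10-4-2-2>0,
\]
so \(d\) has a nonzero fixed vector on the corresponding module. Hence all composition factors of \(K\) under \(D\) are isomorphic to \(W\). Since \(W\) extends to an \(\F_3E\)-module and \(|E:D|=2\), the composition factors under \(E\) also have dimension \(6\). An element of order \(5\) has nonzero fixed vectors on \(W\). If \(K\ne\Omega_1(K)\), it would therefore centralize an element of order \(9\) in \(K\). So \(K\) is elementary abelian.
\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:solvable}]
Propositions~\ref{prop:H}--\ref{prop:J} give the stated spectra. Direct sums of the simple modules show that the second and third families are infinite.

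Conversely, let \(\{7,9,20\}\subseteq\omega(G)\subseteq\Om\). If \(49\mid|G|\), then \(G\) is solvable and satisfies Theorem~\ref{thm:solvable}, by Propositions~\ref{prop:Asolv}--\ref{prop:12}. If \(|G|_7=7\) and \(5\mid|O_{7'}(G)|\), then \(G\) is solvable and \(8\notin\omega(G)\), by Proposition~\ref{prop:B}. In the remaining case, Lemma~\ref{lem:ppower} and Propositions~\ref{prop:two} and~\ref{prop:three} show that \(G\) is one of the groups in Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:S9}]
The spectrum of \(S_9\) contains \(7,8,9,14,20\). A group with this spectrum is nonsolvable by Theorem~\ref{thm:solvable}, and Theorem~\ref{thm:main} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:S10}]
Condition 3) implies 1) by Proposition~\ref{prop:H}, and 1) implies 2). Assume 2), and choose a finite subgroup \(F_0\) satisfying 2). By the two theorems, every finite subgroup \(F\ge F_0\) is isomorphic to \(S_{10}\) or to some \(H_n\) with \(n\ge1\).

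If some such \(F\) is isomorphic to \(S_{10}\), then no finite subgroup properly contains it, and \(G=F\). Otherwise fix \(X\cong S_9\) in \(F_0\). For every \(F\) we have \(F=C_F(X')\rtimes X\), where \(C_F(X')\) is an elementary abelian \(3\)-group inverted by \(X\setminus X'\). Taking the union over all \(F\) gives 3) with \(T=C_G(X')\).
\end{proof}

\section{Sharpness of the hypotheses}\label{sec:sharp}

None of the orders \(7,9,20\) can be omitted from Theorem~\ref{thm:main}. The group \(A_9\) lacks \(20\), and \(2.J_2\) lacks \(9\), while each has the other two orders. Let \(X\) be the preimage in \(E\) of the centralizer \(C_2\times A_5\) of an outer involution. Then the nonsolvable group \(W\rtimes X\) has elements of orders \(9\) and \(20\), but not \(7\).

For condition 2) of Corollary~\ref{cor:S10}, the order \(21\) is needed by Proposition~\ref{prop:J}. The following four groups deal with the other requirements.

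\begin{enumerate}
\item Let \(X=2.A_7\), and let \(V\) be the \(\F_3X\)-module induced from the faithful character of the center. The central involution is the only involution of \(X\), so elements of even order have zero norm. Elements of odd order have nonzero norm. Hence \(\omega(V\rtimes X)=\Om\setminus\{20,30\}\).

\item Let \(X=C_5\rtimes O\), where \(O\) is the binary octahedral group and the elements outside \(\mathrm{SL}_2(3)\) invert \(C_5\). This is a Frobenius complement whose element orders are the divisors of \(8,20,30\). Let \(M\) be a nonzero \(\F_7X\)-module on which all nontrivial elements are fixed-point-free. Let \(P\) be the \(\F_3X\)-module induced from a faithful simple module of the normal subgroup \(C_{10}\). Every element of order other than \(1\) and \(3\) is fixed-point-free on \(P\times M\), and elements of order \(3\) have nonzero norm on \(P\). So the solvable group \((P\times M)\rtimes X\) has spectrum \(\Om\setminus\{12,14\}\). This shows that Theorem~\ref{thm:solvable} is sharp.

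\item Let \(X\) be the nonabelian group \(C_7\rtimes C_9\). It is a Frobenius complement. Let it act in this way on an abelian group \(M\) of exponent \(20\), and let it act on \(\F_{64}\) through a faithful action of \(C_9\). The group \((M\times\F_{64})\rtimes X\) has spectrum \(\{1,2,3,4,5,7,9,10,14,20,21\}\). Thus the order \(8\) is needed, both in Corollary~\ref{cor:S10} and in Theorem~\ref{thm:solvable}.

\item Let \(X=C_5\rtimes C_8\), where a generator of \(C_8\) inverts \(C_5\). Let it act as a Frobenius complement on nontrivial elementary abelian \(3\)- and \(7\)-groups \(P\) and \(M\). Let an involution \(t\) invert \(P\) and centralize \(M\). The group \((P\times M)\rtimes(X\times\gen t)\) has spectrum \(\{1,2,3,4,5,6,7,8,10,14,20,21\}\). Thus the order \(9\) is needed.
\end{enumerate}

\end{document}
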